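\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\calA}{\mathscr A}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Polynomial Compositions and Cramer's Rule]
{Linear Independence of Polynomial Compositions by Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12E05, 12H05, 68T07}
\keywords{Linear independence, polynomial compositions, derivations,
identifiability}

\begin{document}

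\begin{abstract}
We give an elementary proof of the theorem of Chang and Hendi on linear
independence of polynomial compositions. Differentiating a relation with
respect to the roots of the composing polynomial produces a linear system,
and Cramer's rule gives a solution of impossibly small degree. For \(k\)
inputs, the degree threshold drops from \((5k^2-9k+8)/2\) to \(2k(k-1)\).
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the linear independence of
\(\sigma(p_1),\ldots,\sigma(p_k)\), where \(\sigma\) is a general
polynomial and the inputs \(p_i\) are distinct nonconstant polynomials.
Motivated by neural networks, Kohn, Marchetti, Massarenti and Mella
conjectured that independence holds once \(\deg\sigma\) is large in terms
of \(k\). In the weak form of their conjecture, the meaning of ``general''
may depend on a bound \(M\) for the input degrees
\cite[Conjectures 2.6 and 3.2]{KMMM}.

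The model is the theorem of Newman and Slater \cite{NS}, which treats
\(\sigma=z^r\) and pairwise nonproportional inputs. For general \(\sigma\),
a threshold depending on both \(k\) and \(M\) was found in \cite{KMMM}.
Chang and Hendi \cite{CH} then proved the weak conjectures with the
threshold \(A_k=(5k^2-9k+8)/2\). Their proof, the only one we know of,
deforms rational curves on a universal hypersurface and applies
Riemann--Roch to a kernel bundle. We replace these steps by a bound for the
degree of one determinant.

\subsection*{Main results}
All fields have characteristic zero. Set
\[
 B_k=2k(k-1),\qquad \calA_r=\Spec\QQ[a_0,\ldots,a_r],\qquad
 \calA_r^0=\{a_0=0\},
\]
and identify a point \(a\) of \(\calA_r\) with
\(\sigma_a(z)=\sum_ja_jz^j\).

\begin{Theorem}\label{thm:polynomial}
For all integers \(k\ge2\), \(r\ge B_k\) and \(M\ge1\), some nonempty
Zariski open set \(U_{k,r,M}\subset\calA_r\), defined over \(\QQ\),
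satisfies the following. If \(L/K\) is a field extension,
\(\sigma\in U_{k,r,M}(K)\), \(n\ge1\), and
\(p_1,\ldots,p_k\in L[t_1,\ldots,t_n]\) are pairwise distinct, nonconstant
and of degree at most \(M\), then \(\sigma(p_1),\ldots,\sigma(p_k)\) are
linearly independent over \(L\).

The set \(U_{k,r,M}\) meets \(\calA_r^0\). Hence the conclusion also holds
for a general \(\sigma\) with \(\sigma(0)=0\), whether or not the inputs
vanish at the origin.
\end{Theorem}

With one more family of equations, the argument covers rational inputs.

\begin{Definition}
The \emph{joint degree} of \(p_1,\ldots,p_k\in L(t)\) is the least \(D\)
such that \(p_i=P_i/P_0\) for all \(i\), with \(P_0,\ldots,P_k\in L[t]\)
of degree at most \(D\).
\end{Definition}

\begin{Theorem}\label{thm:rational}
If \(r\ge B_k+1\), then \(U_{k,r,M}\) can be chosen so that the conclusion
of Theorem~\ref{thm:polynomial} also holds for all pairwise distinct
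nonconstant \(p_1,\ldots,p_k\in L(t)\) of joint degree at most \(M\).
\end{Theorem}

Since
\[
 A_k=B_k+1+\tfrac12(k-2)(k-3),
\]
these statements contain Theorems 1.1 and 1.3 of \cite{CH} for every
\(k\ge2\). We do not claim that the thresholds are sharp: \(B_2=4\), while
\(r\ge3\) suffices for two polynomial inputs
\cite[Proposition 2.1]{KMMM}.

The proof of Theorem~\ref{thm:polynomial} runs as follows. We may assume
that the roots of \(\sigma\) are algebraically independent.
Differentiating a relation \(\sum_{i=1}^s\lambda_i\sigma(p_i)=0\) with
respect to the roots gives linear equations for the \(2s\) quantities
\(x_i=\lambda_i\sigma'(p_i)\) and \(y_i=\lambda_i\sigma(p_i)\). The
partial fraction expansion of \(\sigma'/\sigma\) gives one more. The
resulting system can be written with coefficients whose degrees are
bounded independently of \(r\). Cramer's rule then produces a polynomial
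solution with
\[
 0\ne y_1\in\sigma(p_1)L[t],\qquad \deg y_1<B_s\deg p_1,
\]
which forces \(r<B_s\).

The strategy of differentiating a relation in the parameters of \(\sigma\)
and counting degrees is that of \cite{CH}. It is an instance of the
variational method of Clemens, Ein and Voisin \cite{Cle,Ein,Voi}.
Comparing the degree of a determinant with that of a known factor is
familiar from the Wronskian proof of the Newman--Slater theorem. The new
points are the use of the roots as parameters and
Lemma~\ref{lem:small}. Because of them, Theorem~\ref{thm:polynomial} needs
no spanning family of tangent fields, no smoothness statement and no
estimate of a defect divisor. Other borrowed steps are credited where they
occur.

We use two standard facts. In characteristic zero, a derivation of a field
extends to every extension field \cite[VIII, \S5]{Lang}. The image of a
morphism between \(\QQ\)-schemes of finite type is constructible, by
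Chevalley's theorem \cite[Tag 054K]{stacks}.

\subsection*{Application to neural networks}
Consider a fully connected network without biases whose input and hidden
layers have width at most \(d\). Its activation is a general polynomial of
degree \(r\) vanishing at zero. Chang and Hendi combine the case \(k=2d\)
of their theorem with \cite[Corollary 4.1]{KMMM} to characterize the
identifiable weights when \(r\ge10d^2-9d+4\) \cite[Theorem 1.4]{CH}. With
Theorem~\ref{thm:polynomial} as input, the same deduction applies when
\(r\ge B_{2d}=8d^2-4d\).

\section{Reduction to Independent Roots}

Fix \(k,r,M\), and choose either the polynomial case or the rational case.
Call \(\sigma\in\calA_r(L)\) \emph{bad} if
\(\sigma(p_1),\ldots,\sigma(p_k)\) are linearly dependent over \(L\) for
some pairwise distinct nonconstant \(p_i=P_i/P_0\). Here
\(P_0,\ldots,P_k\in L[t]\) have degree at most \(M\), and \(P_0=1\) in the
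polynomial case. The translation argument in the next proof is taken from
\cite[\S5]{CH}.

\begin{Lemma}\label{lem:open}
Suppose that \(\prod_{j=1}^r(z-\alpha_j)\) is not bad whenever
\(\alpha_1,\ldots,\alpha_r\) are elements of a field that are
algebraically independent over \(\QQ\). Then there is an open set
\(U\subset\calA_r\) which meets \(\calA_r^0\) and has no bad point over
any field.
\end{Lemma}

\begin{proof}
Consider the tuples \((a,\lambda,P_0,\ldots,P_k)\) with
\[
 \sum_{i=1}^k\lambda_i\sum_{j=0}^ra_jP_i^jP_0^{r-j}=0.
\]
Impose the open conditions that \(\lambda\ne0\), that \(P_1,\ldots,P_k\)
are distinct, and that each pair \(P_0,P_i\) is linearly independent. This
defines a \(\QQ\)-scheme of finite type. Its image in \(\calA_r\) misses
the generic point, because a polynomial with algebraically independent
coefficients has algebraically independent roots. Being constructible, the
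image is not dense. So some nonzero \(g\in\QQ[a_0,\ldots,a_r]\) vanishes
at every bad polynomial.

Expand \(g(\sigma_a(z+c))=\sum_mg_m(a)c^m\), and let \(U\) be the open set
where some \(g_m\) is nonzero. If \(\sigma\) is bad over \(L\), then so is
\(\sigma(z+c)\) for each \(c\in L\), with inputs \(p_i-c\). As \(L\) is
infinite, all \(g_m\) vanish at \(\sigma\), and \(\sigma\notin U(L)\).

Finally, take \(\tau\in\overline\QQ[z]\) of degree \(r\) with
\(g(\tau)\ne0\), and let \(\beta\) be a root of \(\tau\). Then
\(\tau(z+\beta)\) lies in \(\calA_r^0\). It also lies in \(U\), as one
sees by taking \(c=-\beta\).
\end{proof}

\section{A Linear System and Cramer's Rule}

In this section and the next, \(\sigma=\prod_{j=1}^r(z-\alpha_j)\), where
\(\alpha_1,\ldots,\alpha_r\in L\) are algebraically independent over
\(\QQ\). We assume given a relation
\begin{equation}\label{eq:relation}
 \sum_{i=1}^s\lambda_i\sigma(p_i)=0,\qquad\lambda_i\in L^\times,
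\end{equation}
with \(p_1,\ldots,p_s\in L(t)\) pairwise distinct and nonconstant. Since
\(\sigma(p_1)\ne0\), we have \(s\ge2\).

Extend \(\partial/\partial\alpha_j\) from
\(\QQ(\alpha_1,\ldots,\alpha_r)\) to a derivation \(\partial_j\) of \(L\),
and then to \(L(t)\) by \(\partial_jt=0\). It acts on \(L[t]\)
coefficientwise, so it does not raise degrees. By the product rule,
\[
 \partial_j\bigl(\sigma(p_i)\bigr)
   =\sigma'(p_i)\,\partial_jp_i-\frac{\sigma(p_i)}{p_i-\alpha_j}.
\]
Introduce unknowns \(x_1,\ldots,x_s,y_1,\ldots,y_s\) and the linear forms
\[
 \Theta_j=\sum_{i=1}^s\Bigl((\partial_jp_i)\,x_i
          +\frac{\partial_j\lambda_i}{\lambda_i}\,y_i\Bigr).
\]
Consider the following homogeneous linear system over \(L(t)\):
\begin{gather}
 \sum_{i=1}^sy_i=0,\qquad\sum_{i=1}^sp_i'\,x_i=0,\label{eq:first}\\
 \Theta_j-\sum_{i=1}^s\frac{y_i}{p_i-\alpha_j}=0
       \qquad(1\le j\le r),\label{eq:roots}\\
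 x_1-\sum_{j=1}^r\frac{y_1}{p_1-\alpha_j}=0.\label{eq:log}
\end{gather}
It has the solution
\begin{equation}\label{eq:solution}
 x_i=\lambda_i\sigma'(p_i),\qquad y_i=\lambda_i\sigma(p_i),
\end{equation}
in which \(y_1\ne0\). Indeed, at this point \eqref{eq:first} consists of
\eqref{eq:relation} and its derivative in \(t\), and \eqref{eq:roots} is
\(\partial_j\) applied to \eqref{eq:relation}. Equation \eqref{eq:log} is
another way of writing
\begin{equation}\label{eq:divides}
 \sigma(p_1)\,x_1=\sigma'(p_1)\,y_1.
\end{equation}

Call an equation \emph{small} if it sets to zero a linear combination of
\(\Theta_1,\ldots,\Theta_r\), \(x_1\), \(y_1,\ldots,y_s\) whose
coefficients are polynomials over \(L\) in \(p_1,\ldots,p_s\) of total
degree at most \(s\).

\begin{Lemma}\label{lem:small}
Equations \eqref{eq:roots} and \eqref{eq:log} together are equivalent to a
system of small equations.
\end{Lemma}

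\begin{proof}
Multiplying \eqref{eq:roots} by \(\prod_i(p_i-\alpha_j)\) makes it small.
Put \(h(z)=\prod_{i=2}^s(z-p_i)\). Add the equations \eqref{eq:roots} with
multipliers \(h(\alpha_j)\), and subtract \(h(p_1)\) times \eqref{eq:log}.
Since \(h(p_i)=0\) for \(i\ge2\), the result is
\[
 \sum_{j=1}^rh(\alpha_j)\Theta_j-h(p_1)\,x_1
  +\sum_{i=1}^s\sum_{j=1}^r
     \frac{h(p_i)-h(\alpha_j)}{p_i-\alpha_j}\,y_i=0.
\]
The difference quotients are polynomials in \(p_1,\ldots,p_s\) of degree
at most \(s-2\), so this equation is small. It can replace \eqref{eq:log},
because the inputs are distinct and hence \(h(p_1)\ne0\).
\end{proof}

We use Cramer's rule in the following form, with \(\deg0=-\infty\).

\begin{Lemma}\label{lem:cramer}
Let \(C=(c_{ei})\) be an \(m\times N\) matrix over \(L[t]\) of rank \(m\),
with \(\deg c_{ei}\le\rho_e+\gamma_i\) for integer row weights \(\rho_e\)
and nonnegative column weights \(\gamma_i\). Suppose that \(Cu=0\) has a
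solution over \(L(t)\) with \(u_1\ne0\). Then \(m<N\), and there is a
solution in \(L[t]^N\) with
\[
 u_1\ne0,\qquad\deg u_1\le\sum_e\rho_e+\sum_i\gamma_i.
\]
\end{Lemma}

\begin{proof}
The first column is a combination of the others, so some \(m\times m\)
minor \(\Delta\) avoiding it is nonzero. Set \(u_1=\Delta\), set the other
unknowns outside this minor equal to zero, and solve for the remaining
\(m\). They are polynomials by Cramer's rule. Each term in the expansion
of \(\Delta\) obeys the stated bound.
\end{proof}

\begin{Proposition}\label{prop:polynomial}
If the inputs in \eqref{eq:relation} are polynomials, then \(r<B_s\).
\end{Proposition}

\begin{proof}
Number the inputs so that \(D=\deg p_1\) is the largest of their degrees.
Give each \(x_i\) the column weight \(D\) and each \(y_i\) the column
weight \(0\). Then the two equations \eqref{eq:first} admit the row
weights \(0\) and \(-1\), and every small equation admits the row weight
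\(sD\).

The two equations \eqref{eq:first} are independent. By
Lemma~\ref{lem:small}, we can add small equations to them to obtain an
independent system equivalent to \eqref{eq:first}--\eqref{eq:log}. It has
\(2s\) unknowns and the nonzero solution \eqref{eq:solution}, so at most
\(2s-3\) equations were added. Lemma~\ref{lem:cramer} gives a polynomial
solution with \(y_1\ne0\) and
\[
 \deg y_1\le-1+(2s-3)sD+sD=B_sD-1.
\]
Since \(\sigma\) is squarefree, substituting \(p_1\) in a B\'ezout
identity for \(\sigma\) and \(\sigma'\) shows that \(\sigma(p_1)\) and
\(\sigma'(p_1)\) are coprime. By \eqref{eq:divides}, \(\sigma(p_1)\)
divides \(y_1\). Thus \(rD\le B_sD-1\).
\end{proof}

\section{Rational Inputs}

This section is needed only for Theorem~\ref{thm:rational}. A single
rational input can have degree smaller than the joint degree, so we add
equations that tie all the \(y_i\) together. They are adapted from the
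tangent fields \cite[(4.2)]{CH}.

\begin{Proposition}\label{prop:rational}
Every relation \eqref{eq:relation} satisfies \(r\le B_s\).
\end{Proposition}

\begin{proof}
We may assume that \(r\ge s\). After substituting \(t_0+1/t\) for \(t\) in
the relation, with a suitable \(t_0\in L\), we may also assume that at
\(t=\infty\) every \(p_i\) is finite and \(\sigma(p_1)\) is nonzero. Write
\(p_i=P_i/P_0\), where \(P_0,\ldots,P_s\in L[t]\) have no common factor,
and put
\[
 D=\deg P_0=\max_i\deg P_i\ge1,\qquad
 F_i=P_0^r\sigma(p_i),\qquad G=P_0^r\sigma'(p_1).
\]
Then \(\deg F_1=rD\). The polynomials \(G,F_1,\ldots,F_s\) have no common
zero in \(\overline L\). Where \(P_0\ne0\), this holds because \(\sigma\)
is squarefree. Where \(P_0=0\), it holds because \(F_i\) takes the same
value as \(P_i^r\).

For \(0\le m<s\), put
\[
 S_m=\sum_{i=1}^s\lambda_ip_i^m,\qquad
 V_m=\sum_{j=1}^r\frac{\alpha_j^m}{\sigma'(\alpha_j)}\,\Theta_j,
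\]
and adjoin to \eqref{eq:first}--\eqref{eq:log} the small equations
\begin{equation}\label{eq:moments}
 S_lV_m-S_mV_l=0\qquad(0\le l<m<s).
\end{equation}
By the partial fraction expansion of \(z^m/\sigma(z)\), every solution of
\eqref{eq:roots} satisfies \(V_m=\sum_ip_i^my_i/\sigma(p_i)\). Hence
\eqref{eq:solution} still solves the enlarged system. Moreover, the
Vandermonde matrix \((p_i^m)\) is invertible, so \eqref{eq:moments} forces
\((y_i/\sigma(p_i))_i\) to be a multiple of \((\lambda_i)_i\). With
\eqref{eq:divides}, this shows that every solution has
\begin{equation}\label{eq:multiple}
 (x_1,y_1,\ldots,y_s)=c\,(\lambda_1G,\lambda_1F_1,\ldots,\lambda_sF_s)
 \quad\text{for some }c\in L(t).
\end{equation}

To clear denominators, write \(x_i=P_0\xi_i\) for \(1\le i\le s\), and
define one more unknown \(\xi_0\) by \(\sum_{i=0}^sP_i\xi_i=0\). For every
derivation \(\partial\) of \(L(t)\), the quotient rule gives
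\[
 \sum_{i=1}^s(\partial p_i)\,x_i=\sum_{i=0}^s(\partial P_i)\,\xi_i.
\]
Rewrite \eqref{eq:first} and the \(\Theta_j\) by this identity. By
Lemma~\ref{lem:small}, the enlarged system, now in \(2s+1\) unknowns, is
equivalent to
\[
 \sum_{i=1}^sy_i=0,\qquad\sum_{i=0}^sP_i\xi_i=0,\qquad
 \sum_{i=0}^sP_i'\xi_i=0,
\]
together with small equations, which we multiply by \(P_0^s\).

Give each \(\xi_i\) the column weight \(D\) and each \(y_i\) the column
weight \(0\). The three displayed equations admit the row weights
\(0,0,-1\), and the others admit the row weight \(sD\). The three are
independent, since \(p_1\) is nonconstant. The rank is at most \(2s\), so
at most \(2s-3\) of the others are needed. Lemma~\ref{lem:cramer} gives a
polynomial solution with \(y_1\ne0\) and
\[
 \deg y_1\le-1+(2s-3)sD+(s+1)D=(B_s+1)D-1.
\]
For this solution the factor \(c\) in \eqref{eq:multiple} is a nonzero
polynomial, because \(G,F_1,\ldots,F_s\) have no common zero. Therefore
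\(rD\le\deg y_1<(B_s+1)D\).
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Suppose that a monic polynomial of degree \(r\) with algebraically
independent roots is bad in the polynomial case. Discarding the terms with
zero coefficient leaves a relation \eqref{eq:relation} with \(s\le k\).
Proposition~\ref{prop:polynomial} gives \(r<B_s\le B_k\), contrary to the
hypothesis. Lemma~\ref{lem:open} therefore provides an open set
\(U_{k,r,M}\) which meets \(\calA_r^0\) and has no bad points. Since
\(U_{k,r,M}(K)\subset U_{k,r,M}(L)\), this settles the case \(n=1\).

For \(n>1\) we restrict to a line, as in \cite[\S2.1]{KMMM}. Choose
\(v\in L^n\) at which none of the nonzero polynomials \(p_i-p_i(0)\) and
\(p_i-p_l\), \(i\ne l\), vanishes. The polynomials \(p_i(tv)\) are then
pairwise distinct, nonconstant and of degree at most \(M\). Thus the
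\(\sigma(p_i(tv))\) are linearly independent, and so are the
\(\sigma(p_i)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Apply Lemma~\ref{lem:open} in the rational case, with
Proposition~\ref{prop:rational} in place of
Proposition~\ref{prop:polynomial}. Univariate polynomials of degree at
most \(M\) have joint degree at most \(M\). By restriction to a line, the
resulting open set therefore also satisfies Theorem~\ref{thm:polynomial}.
\end{proof}

\begin{Remark}
The bound \(M\) is needed only for Chevalley's theorem in
Lemma~\ref{lem:open}. Propositions~\ref{prop:polynomial} and
\ref{prop:rational} apply to inputs of all degrees. As in \cite{CH}, this
does not yield one open set valid for every \(M\), and we make no claim
about the strong conjecture \cite[Conjecture 1.2]{KMMM}.
\end{Remark}

\begin{thebibliography}{KMMM26}

\bibitem[CH26]{CH}
X. Chang and Y. Hendi,
\emph{Linear independence of polynomial compositions with bounded input
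degree}, 2026,
\href{https://arxiv.org/abs/2610.20825}{arXiv:2610.20825}.

\bibitem[Cle86]{Cle}
H. Clemens, \emph{Curves on generic hypersurfaces},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

\bibitem[Ein88]{Ein}
L. Ein, \emph{Subvarieties of generic complete intersections},
Invent. Math. \textbf{94} (1988), 163--169.

\bibitem[KMMM26]{KMMM}
K. Kohn, G. L. Marchetti, A. Massarenti and M. Mella,
\emph{Linear independence of polynomial compositions and identifiability
of deep neural networks}, 2026,
\href{https://arxiv.org/abs/2608.27113}{arXiv:2608.27113}.

\bibitem[Lan02]{Lang}
S. Lang, \emph{Algebra}, revised 3rd ed.,
Graduate Texts in Mathematics, vol.~211, Springer-Verlag, New York, 2002.

\bibitem[NS79]{NS}
D. J. Newman and M. Slater,
\emph{Waring's problem for the ring of polynomials},
J. Number Theory \textbf{11} (1979), 477--487.

\bibitem[Stacks]{stacks}
The Stacks Project Authors, \emph{The Stacks Project},
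\url{https://stacks.math.columbia.edu}, Tag 054K.

\bibitem[Voi96]{Voi}
C. Voisin,
\emph{On a conjecture of Clemens on rational curves on hypersurfaces},
J. Differential Geom. \textbf{44} (1996), 200--213; correction,
ibid. \textbf{49} (1998), 601--611.

\end{thebibliography}
\end{document}
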